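\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{gursky}{Theorem [Gursky and Malchiodi]}
\newtheorem*{bonheure}{Theorem [Bonheure and Nascimento]}
\newtheorem*{lusternik}{Theorem [Lusternik and Schnirelmann]}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}
\title[Constant $Q$-curvature on collapsing products]{Growth of the number of constant $Q$-curvature metrics on collapsing products}
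\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be any closed Riemannian manifold and $(X^m,h)$ a closed positive Einstein manifold, with $n+m\ge5$. We prove that the number of non-homothetic metrics of constant $Q$-curvature conformal to $g+\ep^2h$ tends to infinity as $\ep\to0$, unless $m=2$ and $n\le 6$. It is at least $c\,\ep^{-1}$ if $n=1$ and at least $c\,(\ep|\log\ep|)^{-n-2}$ if $n\ge2$. In the exceptional dimensions there is exactly one such metric for small $\ep$. As part of the proof we show that the ground states of $\Delta^2u-b\Delta u+au=u^p$ on $\R^n$ are nondegenerate whenever $a>0$, $b\ge2\sqrt a$ and $p$ is subcritical.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a Riemannian metric on a closed manifold of dimension $N\ge5$. All manifolds in this paper are connected, and $\Delta=\diver\nabla$. The $Q$-curvature and the Paneitz operator of $\g$ \cite{Branson,Paneitz} are
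\begin{align}
Q_\g&=-\frac{\Delta\scal_\g}{2(N-1)}-\frac{2|\Ric_\g|^2}{(N-2)^2}+\frac{N^3-4N^2+16N-16}{8(N-1)^2(N-2)^2}\scal_\g^2,\label{Q}\\
P_\g u&=\Delta^2u+\diver\Big(\frac{4}{N-2}\Ric_\g(\nabla u)-\frac{N^2-4N+8}{2(N-1)(N-2)}\scal_\g\nabla u\Big)+\frac{N-4}{2}Q_\g u.\label{P}
\end{align}
Put $p=\frac{N+4}{N-4}$. For $u>0$, the Paneitz operator of $u^{4/(N-4)}\g$ is $\psi\mapsto u^{-p}P_\g(u\psi)$. Hence this metric has constant $Q$-curvature exactly when $u$ solves the Paneitz-Branson equation
\begin{equation}\label{PB}
P_\g u=\lambda u^p,\qquad\lambda\in\R.
\end{equation}

Under positivity assumptions on the scalar curvature and the $Q$-curvature, solutions of \eqref{PB} were obtained by Matthew Gursky and Andrea Malchiodi \cite{GM} and by Fengbo Hang and Paul Yang \cite{HY}. J\'er\^ome V\'etois \cite{Vetois} showed that the solution is unique up to scaling on positive Einstein manifolds other than the round sphere. On the other hand, Renato Bettiol, Paolo Piccione and Yannick Sire \cite{BPS} found by bifurcation that uniqueness can fail on Riemannian submersions with small fibers.

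The simplest such submersions are the products $(M^n\times X^m,g+\ep^2h)$, where $h$ is Einstein with positive Einstein constant. For arbitrary $(M,g)$, Salom\'on Alarc\'on, Jimmy Petean and Carolina Rey \cite{APR} proved that \eqref{PB} has at least $\Cat(M)$ positive solutions for small $\ep$, provided that $m\ge3$, or $m=2$ and $n\ge7$. Here $\Cat$ is the Lusternik-Schnirelmann category. Their bound is quoted as $\Cat(M)+1$ in \cite{AMMR}, which studies solutions with one peak at an isolated extremum of a curvature function. In either form the bound is at most $n+2$.

More solutions are known for special $M$. Jurgen Julio-Batalla and Petean \cite{JP} applied global bifurcation when $M$ is Einstein and carries a suitable isoparametric function. For $\mathbb S^1\times\mathbb S^{N-1}$, the count given by Jesse Ratzkin \cite{Ratzkin}, which rests on the classification in \cite{FK}, is linear in the length of the circle. For the Yamabe equation on products, linear growth is known when $M$ is a round sphere \cite{Petean}, and solutions with any fixed number of peaks have been constructed under assumptions on the curvature of $g$ \cite{RR,RV}.

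Our main result needs no assumption on $(M,g)$ and covers all dimensions $N\ge5$. Let $\nu(\ep)$, possibly infinite, be the number of homothety classes of metrics of constant $Q$-curvature conformal to $g+\ep^2h$.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq1$ and $(X,h)$ a closed $m$-dimensional Einstein manifold with positive Einstein constant, with $N=n+m\ge5$. There are $c,\ep_0>0$ such that the following holds for $\ep\in(0,\ep_0)$.
\begin{itemize}
\item[(i)] Suppose that $m\ge3$, or that $m=2$ and $n\ge7$. Then for every integer $1\le K\le c\,\ep^{-n}$ the Paneitz-Branson equation of $g+\ep^2h$ has a positive solution with $K$ peaks, and
\[
\nu(\ep)\ge c\,\ep^{-1}\quad\text{if }n=1,\qquad\qquad \nu(\ep)\ge\frac{c}{(\ep|\log\ep|)^{n+2}}\quad\text{if }n\ge2.
\]
\item[(ii)] In the remaining cases, $m=2$ and $3\le n\le6$, we have $\nu(\ep)=1$.
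\end{itemize}
\end{theorem}

The solutions in (i) are functions on $M$, and the meaning of ``$K$ peaks'' is made precise in Theorem \ref{peaks}. Since $\Cat(M)\ge2$, part (ii) shows that the restriction on the dimensions in \cite{APR} cannot be removed.

The Einstein condition can be weakened in (i). The conclusion holds if $\scal_h$ is a positive constant, $|\Ric_h|$ is constant, and the product of $h$ with Euclidean $\R^n$ has positive $Q$-curvature. For instance, $X$ can be any closed homogeneous space of positive scalar curvature once $n$ is large.

The order $\ep^{-n}$ for the number of peaks is optimal (Remark \ref{optimal}). For $n=1$ the bound on $\nu(\ep)$ has the same order as the count in \cite{Ratzkin}. For $n\ge2$ we do not determine the true growth of $\nu(\ep)$, and we do not expect the exponent $n+2$ to be sharp.

The proof also applies to the equation
\begin{equation}\label{model}
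\ep^4\Delta_g^2u-b\,\ep^2\Delta_gu+au=u^p\quad\text{on }M,
\end{equation}
for which $\Cat(M)$ solutions are found in \cite[Theorem 1.2]{APR}. Here we assume
\begin{equation}\label{H}
a,b>0,\qquad b^2\ge4a,\qquad p>1,\qquad p<\tfrac{n+4}{n-4}\ \text{ if }n>4.
\end{equation}

\begin{theorem}\label{main2}
Assume \eqref{H}. There are $c,\ep_0>0$ such that for $\ep\in(0,\ep_0)$ and every integer $1\le K\le c\,\ep^{-n}$, Equation \eqref{model} has a positive solution with $K$ peaks. If $n\ge2$, it has at least $c\,(\ep|\log\ep|)^{-n-2}$ positive solutions.
\end{theorem}

Both theorems depend on the following property of the limit equation.

\begin{theorem}\label{nondeg}
Assume \eqref{H}, and let $U$ be a ground state of $\Delta^2U-b\Delta U+aU=U^p$ on $\R^n$. Then the kernel of $L=\Delta^2-b\Delta+a-pU^{p-1}$ in $H^2(\R^n)$ is spanned by $\partial_1U,\dots,\partial_nU$.
\end{theorem}

Denis Bonheure, Jean-Baptiste Casteras, Ederson Moreira dos Santos and Robson Nascimento \cite{BCSN} proved this for $p<1+4/n$ when the coefficient of $\Delta^2$ is small, which amounts to $b^2/a$ being large. They expected the smallness to be unnecessary. In \cite{AMMR} it is argued that the smallness can be removed by a dilation. Dilations preserve $b^2/a$, so we give a direct proof.

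\medskip

In Section \ref{s2} we reduce \eqref{PB} to an equation on $M$. Section \ref{s3} proves Theorem \ref{nondeg}. As in the work of Rupert Frank and Enno Lenzmann \cite{FL} on the fractional Laplacian, we combine a bound on sign changes with the scaling identity; the bound on sign changes is an instance of total positivity \cite{Karlin}. The additional point is to apply the orthogonality relations to $(-\Delta+2a/b)\phi$ instead of the kernel element $\phi$ itself.

Section \ref{s4} contains a Lyapunov-Schmidt reduction with estimates independent of the number of peaks. In Section \ref{s5} we compute the energy of one additional peak, and in Section \ref{s6} we maximize the reduced energy. The scheme of these three sections is due to Weiwei Ao, Juncheng Wei and Jing Zeng \cite{AWZ}, who improved on \cite{LNW} and obtained up to $c\,\ep^{-n}$ spikes for a second order Neumann problem.

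In Section \ref{s7} we find many solutions for each $K$ by rotating pairs of peaks. Earlier uses of configuration spaces in singular perturbation problems include \cite{CM,CSS}. Section \ref{s8} proves Theorem \ref{main}(ii).

\section{The Paneitz operator of the rescaled product}\label{s2}

We replace $g+\ep^2h$ by the homothetic metric $\g_\ep=\ep^{-2}g+h$ and write $M_\ep=(M,\ep^{-2}g)$. From now on distances, integrals and differential operators on $M$ are those of $M_\ep$. The positive constants $c,C$ do not depend on $\ep$, nor on the number or the position of the peaks.

Suppose that $s=\scal_h>0$ and $|\Ric_h|$ are constant, and set
\[
b=\frac{(N^2-4N+8)\,s}{2(N-1)(N-2)},\qquad
a=\frac{N-4}{2}\left(\frac{(N^3-4N^2+16N-16)\,s^2}{8(N-1)^2(N-2)^2}-\frac{2|\Ric_h|^2}{(N-2)^2}\right).
\]
Thus $\frac{2a}{N-4}$ is the $Q$-curvature of $\R^n\times X$.

\begin{lemma}\label{product}
On functions that depend only on $M$, the operator $P_{\g_\ep}$ equals
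\begin{equation}\label{Pe}
P_\ep u=\Delta^2u-b\Delta u+au+\diver(T_\ep\nabla u)+S_\ep u,
\end{equation}
where the symmetric tensor $T_\ep$, the function $S_\ep$ and each of their covariant derivatives are $O(\ep^2)$. Moreover $b^2>4a$. If $h$ is Einstein, then $a>0$ in case (i) of Theorem \ref{main} and $a<0$ in case (ii).
\end{lemma}

\begin{proof}
The Ricci tensor of a product is the direct sum of those of the factors, and the curvature of $M_\ep$ is $O(\ep^2)$ together with its derivatives. So \eqref{Pe} follows from \eqref{Q} and \eqref{P}. Expanding, we find
\[
b^2-4a=\frac{4Ns^2}{(N-1)^2(N-2)^2}+\frac{4(N-4)|\Ric_h|^2}{(N-2)^2}>0.
\]
If $h$ is Einstein, then $|\Ric_h|^2=s^2/m$ and $a$ has the sign of
\[
N-2+\frac{11N-14}{(N-1)^2}-\frac{16}{m}.
\]
For $N\ge5$ this is negative if $m=2$ and $N\le8$, and positive otherwise; compare \cite[Lemma 2.2]{APR}.
\end{proof}

Positivity of solutions will come from \cite[Theorem A]{GM}.

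\begin{gursky}
On a closed manifold of dimension at least $5$, suppose that $\scal_\g\ge0$, $Q_\g\ge0$ and $Q_\g\not\equiv0$. If $u\in C^4$ and $P_\g u\ge0$, then $u>0$ or $u\equiv0$.
\end{gursky}

If $a>0$, this applies to $\g_\ep$ for small $\ep$. Equation \eqref{model} corresponds to $T_\ep=0$ and $S_\ep=0$. In that case $P_\ep$ is a product of two operators $-\Delta+t$ with $t>0$, and the same conclusion follows from the usual maximum principle.

In Sections \ref{s3}--\ref{s7} we treat the two cases together. We assume \eqref{H} and look for positive solutions of
\begin{equation}\label{eq}
P_\ep u=u^p\quad\text{on }M_\ep.
\end{equation}
The associated functional is
\[
J(u)=\int_M\Big(\frac12\,uP_\ep u-\frac{u_+^{p+1}}{p+1}\Big),\qquad u_+=\max\{u,0\}.
\]

Let $3r_0$ be the injectivity radius of $(M,g)$, and let $P_0=\Delta^2-b\Delta+a$ on $\R^n$. In normal coordinates $z$ of $M_\ep$ with $|z|\le2r_0/\ep$, the coefficients of $P_\ep-P_0$ are $O(\ep^2(1+|z|^2))$ and the volume density is $1+O(\ep^2|z|^2)$. Local elliptic estimates therefore hold uniformly for small $\ep$. Balls of radius $t$ have volume at most $Ct^n$, and unit balls have volume at least $c$.

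We call $\xi=(\xi_1,\dots,\xi_K)\in M^K$ \emph{$R$-separated} if $d(\xi_i,\xi_j)\ge R$ for $i\ne j$. We write $d_x=d(x,\cdot)$ and $d_\xi=\min_id_{\xi_i}$. If $R\ge2$, a ball of radius $t$ contains at most $C(1+t)^n$ of the points. Hence for each $\gamma>0$,
\begin{equation}\label{sum}
\int_Me^{-\gamma d_x}\le C_\gamma,\qquad\sum_ie^{-\gamma d_{\xi_i}}\le C_\gamma.
\end{equation}

\section{The limit equation on $\R^n$}\label{s3}

Write $P_0=(-\Delta+c_1)(-\Delta+c_2)$ with $0<c_1\le c_2$, and put $\kappa_0=\sqrt{c_1}$. For $t>0$ let $G_t=(-\Delta+t)^{-1}$. The inverse of $P_0$ is convolution with
\[
G(x)=\int_0^\infty\!\!\int_0^\infty e^{-c_1y-c_2z}\,\big(4\pi(y+z)\big)^{-n/2}e^{-|x|^2/4(y+z)}\,dy\,dz.
\]
This kernel is positive and strictly decreasing in $|x|$, and $\int Ge^{\gamma|x|}<\infty$ for $\gamma<\kappa_0$. We give $H^2(\R^n)$ the inner product
\[
\langle u,v\rangle=\int(\Delta u\Delta v+b\nabla u\cdot\nabla v+auv).
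\]
The following is \cite[Theorem 1.1]{BN}.

\begin{bonheure}
Under \eqref{H}, the infimum of $\langle u,u\rangle/\|u\|_{p+1}^2$ on $H^2(\R^n)\setminus\{0\}$ is attained by a positive, radial, radially decreasing function.
\end{bonheure}

A \emph{ground state} is such a minimizer $U$, normalized so that $P_0U=U^p$. We fix one and denote its energy by $\m=(\frac12-\frac1{p+1})\int U^{p+1}$. By the usual bootstrap, $U$ and the elements of $\ker L$ are smooth and tend to $0$ at infinity.

\begin{lemma}\label{decay}
Let $0\le\kappa<\kappa_0$, and let $\phi$ be continuous with $|\phi|\le Ce^{\kappa|x|}$. Suppose that $P_0\phi=V\phi+f$ in the sense of distributions, where $V$ and $f$ are bounded, $V\to0$ at infinity, and $f$ has compact support. Then $\phi=G*(V\phi+f)$, and $\phi=O(e^{-\gamma|x|})$ for every $\gamma<\kappa_0$.
\end{lemma}

\begin{proof}
Let $\kappa<\gamma<\kappa_0$. If $\psi\in C_c^\infty$, then $G*\psi$ and its derivatives are $O(e^{-\gamma|x|})$. We may therefore use $G*\psi$ as a test function, which gives the first claim.

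Write $V=V_1+V_2$, where $V_1$ has compact support and $\|V_2\|_\infty\int Ge^{\gamma|x|}\le\frac12$. The map $v\mapsto G*(V_2v)+G*(V_1\phi+f)$ is a contraction both on $e^{\gamma|x|}L^\infty$ and on $e^{-\gamma|x|}L^\infty$. The two fixed points coincide, and the first one is $\phi$.
\end{proof}

Together with local elliptic estimates, this gives the first of the bounds
\begin{equation}\label{Udecay}
|\nabla^lU|\le C_\gamma e^{-\gamma|x|}\quad(l\le5,\ \gamma<\kappa_0),\qquad U\ge c_\gamma e^{-\gamma|x|}\quad(\gamma>\kappa_0).
\end{equation}
The second follows from $U=G_{c_1}(G_{c_2}U^p)$ and the asymptotics of the kernel of $G_{c_1}$. The elements of $\ker L$ and their derivatives up to order four also decay exponentially. This justifies the integrations by parts below.

\begin{lemma}\label{odd}
We have $U'(r)<0$ for $r>0$. Every element of $\ker L$ is the sum of a radial element of $\ker L$ and a linear combination of the $\partial_iU$.
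\end{lemma}

\begin{proof}
Let $e$ be a unit vector, let $H_e=\{x\cdot e>0\}$, and let $x\mapsto x^*$ be the reflection in $\partial H_e$. If $\phi\in\ker L$ is odd under this reflection, then
\[
\phi(x)=p\int_{H_e}\big(G(x-y)-G(x-y^*)\big)U^{p-1}(y)\phi(y)\,dy.
\]
The difference in parentheses is symmetric and positive on $H_e\times H_e$. Taking $\phi=-\partial_eU$, we see that this function is strictly positive on $H_e$.

Suppose that an odd $\phi\in\ker L$ took both signs on $H_e$. Then $|\phi|$ would be strictly smaller on $H_e$ than the same integral with $|\phi|$ in place of $\phi$. Integrating against $-U^{p-1}\partial_eU$ over $H_e$ gives the same number on both sides, a contradiction. Hence an odd element of $\ker L$ that is $L^2$-orthogonal to $U^{p-1}\partial_eU$ vanishes.

Given any $\phi\in\ker L$, subtract a combination of the $\partial_iU$ so that $\int U^{p-1}\phi\,\partial_iU=0$ for all $i$. Then $\phi(x)-\phi(x^*)\equiv0$ for every $e$, so $\phi$ is radial.
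\end{proof}

Let $\mathcal C$ be the set of smooth radial functions $f$, tending to $0$ at infinity, for which there are no radii $r_1<r_2$ with $f(r_1)<0<f(r_2)$. Such a function changes sign at most once, from positive to negative. If $f_1,f_2$ are smooth, radial and tend to $0$, and $f_2>0$, then
\begin{equation}\label{ratio}
f_1/f_2\text{ is nonincreasing}\iff f_1-\mu f_2\in\mathcal C\text{ for all }\mu\in\R.
\end{equation}

\begin{lemma}\label{cone}
For every $t>0$ we have $G_t\mathcal C\subset\mathcal C$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal C$ and $v=G_tf$, and suppose that $v(r_1)<0<v(r_2)$ with $r_1<r_2$. On the interval of negativity containing $r_1$, the function $v$ attains a minimum at some radius $s_1$. On the interval of positivity containing $r_2$, it attains a maximum at some $s_2>s_1$. Since $f=-\Delta v+tv$, we get $f(s_1)<0<f(s_2)$, which is impossible.
\end{proof}

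Put $t_1=2a/b$, $t_2=b-t_1$ and $k=t_1t_2-a$. As $t_1$ is the harmonic mean of $c_1$ and $c_2$, both $t_1$ and $t_2$ lie in $[c_1,c_2]$. Thus
\begin{equation}\label{factor}
P_0+k=(-\Delta+t_1)(-\Delta+t_2),\qquad k=(t_1-c_1)(c_2-t_1)\ge0.
\end{equation}

\begin{lemma}\label{monotone}
The function $\rho=(G_{t_1}U^p)/U$ is strictly decreasing in $r$.
\end{lemma}

\begin{proof}
We first show that $H=-\Delta U/U$ is nonincreasing. Since $(-\Delta+c_1)U=G_{c_2}U^p>0$, the function $-\Delta U-\mu U$ is positive for $\mu\le-c_1$. For $\mu>-c_1$ we have $\mu+b>0$ and
\[
(-\Delta+\mu+b)(-\Delta-\mu)U=\big(U^{p-1}-(\mu^2+b\mu+a)\big)U.
\]
The right side is in $\mathcal C$ because $U$ is decreasing. By Lemma \ref{cone}, $-\Delta U-\mu U\in\mathcal C$. Now \eqref{ratio} shows that $H$ is nonincreasing.

It follows that $(-\Delta+t_1)U-\mu U\in\mathcal C$ for all $\mu$. Applying $G_{t_1}$ gives $U-\mu G_{t_1}U\in\mathcal C$, so $(G_{t_1}U)/U$ is nondecreasing. By \eqref{factor},
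\[
\rho=H+t_2-k\,\frac{G_{t_1}U}{U}.
\]
Hence $\rho$ is nonincreasing. If $\rho$ were constant on an interval, then $H$ would be constant there too. The equation would give $U^{p-1}=H^2+bH+a$ on that interval, contradicting $U'<0$.
\end{proof}

\begin{lemma}\label{oscillation}
If $\ker L$ contains a nonzero radial function, then it contains a nonzero element of $\mathcal C$.
\end{lemma}

\begin{proof}
On radial functions in $H^2$ define $\mathcal Tf=p\,G_{c_1}G_{c_2}(U^{p-1}f)$. Then $\langle\mathcal Tf,v\rangle=p\int U^{p-1}fv$, so $\mathcal T$ is self-adjoint and nonnegative. Since $\mathcal TU=pU$, the space $U^\perp=\{f:\int U^pf=0\}$ is invariant. It contains $\ker(1-\mathcal T)$, which is the radial part of $\ker L$.

The second variation at the minimizer $U$ gives $\langle f,f\rangle\ge p\int U^{p-1}f^2$ on $U^\perp$. Thus $0\le\mathcal T\le1$ on $U^\perp$. For $f\in U^\perp$, the iterates $\mathcal T^jf$ therefore converge in $H^2$ to the orthogonal projection of $f$ on $\ker(1-\mathcal T)$.

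Let $\phi_0\ne0$ be a radial element of $\ker L$. There is a radial nonincreasing $\chi\in C_c^\infty$ with $\int U^p\chi\phi_0\ne0$, since otherwise $U^p\phi_0$ would have integral zero on every ball centered at $0$. Choose $\mu$ so that $f=(\chi-\mu)U$ lies in $U^\perp$. Then $f\in\mathcal C$ and $\langle f,\phi_0\rangle=p\int U^p\chi\phi_0\ne0$. So $\mathcal T^jf$ converges to a nonzero $\phi\in\ker L$.

Each $\mathcal T^jf$ is in $\mathcal C$ by Lemma \ref{cone}. A subsequence converges almost everywhere and $\phi$ is continuous, so $\phi\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
By Lemmas \ref{odd} and \ref{oscillation}, it suffices to exclude a nonzero $\phi\in\ker L\cap\mathcal C$. Let $\psi=(-\Delta+t_1)\phi$, which is not identically zero. By \eqref{factor} and Lemma \ref{cone},
\[
\psi=G_{t_2}\big((pU^{p-1}+k)\phi\big)\in\mathcal C.
\]
Direct computation gives
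\[
LU=-(p-1)U^p,\qquad L(x\cdot\nabla U)=4\Delta^2U-2b\Delta U=4U^p-2b(-\Delta+t_1)U.
\]
So $\phi$ is $L^2$-orthogonal to $U^p$ and to $(-\Delta+t_1)U$. In terms of $\psi$, this says that
\[
\int\psi\,\rho\,U=0,\qquad\int\psi\,U=0.
\]
By the second identity, $\psi$ changes sign at some radius $r_*$. By Lemma \ref{monotone}, the function $\psi\,(\rho-\rho(r_*))\,U$ is nonnegative and not identically zero. But its integral vanishes, a contradiction.
\end{proof}

\section{The finite dimensional reduction}\label{s4}

Let $q=\min\{p,2\}$ and $\sigma=(q-1)/4$, so that $0<\sigma\le\frac14$. Fix numbers
\[
0<\kappa<\kappa_1<\kappa_0<\kappa'<(1+\sigma)\kappa.
\]
Take a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,r_0]$ and $0$ on $[2r_0,\infty)$. For $x\in M$ put $U_x=\chi(\ep d_x)U(d_x)$. From \eqref{Udecay} and the estimates in normal coordinates,
\begin{equation}\label{Ux}
0\le U_x\le Ce^{-\kappa_1d_x},\qquad|P_\ep U_x-U_x^p|\le C\ep^2e^{-\kappa_1d_x},\qquad J(U_x)=\m+O(\ep^2).
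\end{equation}

Let $\zeta\ge0$ be smooth, supported in $[0,1)$ and equal to $1$ near $0$. For $\lambda\in T_xM_\ep$ define $Z_{x,\lambda}(\exp_xz)=\zeta(|z|)\,\lambda\cdot z$, extended by zero. To each continuous function $u$ we associate the smooth vector field $\beta(u)$ given by
\[
\beta_x(u)\cdot\lambda=\int_Mu\,Z_{x,\lambda}.
\]
Since $U$ is radial, $\beta_x(U_x)=O(\ep^2)$. On $\R^n$ we have
\begin{equation}\label{theta}
\int\partial_iU\,\zeta(|z|)z_l\,dz=-\theta\,\delta_{il},\qquad\text{where }\theta=-\frac1n\int U'(|z|)\,|z|\,\zeta(|z|)\,dz>0.
\end{equation}
Differentiating the kernel that defines $\beta$, and comparing with the Euclidean case, we obtain
\begin{equation}\label{dbeta}
\big|\nabla\beta(u)(x)+\theta\,\mathrm{Id}\big|\le C\Big(\ep^2+\sup_{B(x,1)}|u-U_x|\Big).
\end{equation}

For a configuration $\xi$ and vectors $\lambda_i\in T_{\xi_i}M_\ep$, write $W_\xi=\sum_iU_{\xi_i}$ and $Z_\lambda=\sum_iZ_{\xi_i,\lambda_i}$. We allow $K=0$, with $W_\xi=0$ and $d_\xi=\infty$. If $\xi$ is $R$-separated with $R\ge2$, then \eqref{sum} and \eqref{Ux} give
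\begin{equation}\label{tail}
\sum_{i:\,d_{\xi_i}(y)\ge t}e^{-\kappa_1d_{\xi_i}(y)}\le Ce^{-\kappa t},\qquad W_\xi\le Ce^{-\kappa d_\xi}.
\end{equation}

A \emph{weight} is a positive function $w$ on $M_\ep$ such that $\log w$ is $\kappa$-Lipschitz. We set $\|f\|_w=\sup|f|/w$ and $\|\lambda\|_w=\max_i|\lambda_i|/w(\xi_i)$. Fix $r>n$.

\begin{proposition}\label{linear}
There are $R_1,\eta_1,\ep_1,C_1>0$ with the following property. Let $\ep<\ep_1$, let $\xi$ be $R_1$-separated, and let $V\in C^0(M)$ satisfy $|V-pW_\xi^{p-1}|\le\eta_1$. Then for all $f\in C^0(M)$ and $\mu_i\in T_{\xi_i}M_\ep$, the problem
\[
P_\ep\phi-V\phi=f+Z_\lambda,\qquad\beta_{\xi_i}(\phi)=\mu_i\quad(1\le i\le K)
\]
has a unique solution $(\phi,\lambda)$ with $\phi\in W^{4,r}(M)$. For every weight $w$,
\[
\|\phi\|_w+\|\lambda\|_w\le C_1\big(\|f\|_w+\|\mu\|_w\big).
\]
\end{proposition}

\begin{proof}
The problem is Fredholm of index zero, so it is enough to prove the estimate. The functions $Z_{\xi_i,\lambda_i}$ have disjoint supports. Multiplying the equation by one of them and moving $P_\ep$ onto it, we get
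\begin{equation}\label{mult}
\|\lambda\|_w\le C\big(\|\phi\|_w+\|f\|_w\big).
\end{equation}

Suppose that the estimate fails. Then there is a sequence of data with $\ep\to0$, separation tending to infinity, $\|V-pW_\xi^{p-1}\|_\infty\to0$, $\|\phi\|_w=1$ and $\|f\|_w+\|\mu\|_w\to0$. Choose $y$ with $|\phi(y)|=w(y)$, and divide $\phi,\lambda,f,\mu,w$ by $w(y)$. In normal coordinates at $y$ we then have $|\phi|\le w\le e^{\kappa|z|}$. By \eqref{mult} and local $W^{4,r}$ estimates, a subsequence converges in $C^3_{\rm loc}(\R^n)$ to a function $\phi_\infty$ with $|\phi_\infty(0)|=1$ and $|\phi_\infty|\le e^{\kappa|z|}$.

If $d_\xi(y)\to\infty$, then $P_0\phi_\infty=0$ by \eqref{tail}. Lemma \ref{decay} gives $\phi_\infty=0$, a contradiction.

Otherwise, along a subsequence, exactly one $\xi_i$ stays at bounded distance from $y$. After a translation we obtain
\[
L\phi_\infty=\zeta(|z|)\,\lambda_\infty\cdot z,\qquad\int\phi_\infty\,\zeta(|z|)\,z\,dz=0.
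\]
By Lemma \ref{decay} and elliptic estimates, $\phi_\infty\in H^2(\R^n)$. Testing the equation with $\partial_lU$ and using \eqref{theta}, we find $\lambda_\infty=0$. By Theorem \ref{nondeg}, $\phi_\infty$ is a combination of the $\partial_lU$. The constraint and \eqref{theta} now force $\phi_\infty=0$, again a contradiction.
\end{proof}

\begin{proposition}\label{nonlinear}
There are $\eta,R_2,\ep_2>0$ such that, for $\ep<\ep_2$, $R\ge R_2$ and every $R$-separated $\xi$, the problem
\begin{equation}\label{proj}
P_\ep u=u_+^p+Z_\lambda,\qquad\beta_{\xi_i}(u)=0\quad(1\le i\le K)
\end{equation}
has a unique solution $(u_\xi,\lambda)$ with $\|u_\xi-W_\xi\|_\infty\le\eta$. With $\delta=e^{-\kappa R/2}+\ep^2$ and $C$ independent of $R$, it satisfies
\begin{equation}\label{uest}
\|u_\xi-W_\xi\|_\infty+\max_i|\lambda_i|\le C\delta,\qquad|u_\xi|\le Ce^{-\kappa d_\xi}.
\end{equation}
On the set where all mutual distances exceed $R_2$, the map $\xi\mapsto u_\xi$ is $C^1$ and locally injective. If $\xi$ is a critical point of
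\[
F(\xi)=J(u_\xi),
\]
then $u_\xi$ is a smooth positive solution of \eqref{eq}.
\end{proposition}

\begin{proof}
Write $W=W_\xi$ and $E=W^p-P_\ep W$. Any point of $M$ is at distance at least $R/2$ from all but one of the $\xi_i$. So \eqref{Ux} and \eqref{tail} give
\[
\|E\|_\infty+\max_i|\beta_{\xi_i}(W)|\le C\delta,\qquad|E|\le Ce^{-\kappa d_\xi}.
\]
For $u=W+\phi$, problem \eqref{proj} reads
\[
P_\ep\phi-pW^{p-1}\phi=E+\mathcal N(\phi)+Z_\lambda,\qquad\beta_{\xi_i}(\phi)=-\beta_{\xi_i}(W),
\]
where $\mathcal N(\phi)=(W+\phi)_+^p-W^p-pW^{p-1}\phi$. The functions $W$ are uniformly bounded, so we can fix $\eta$ such that
\begin{equation}\label{eta}
|pv_+^{p-1}-pW^{p-1}|\le\min\Big\{\eta_1,\frac1{2C_1}\Big\}\quad\text{whenever }|v-W|\le\eta.
\end{equation}
Then $\mathcal N$ has Lipschitz constant at most $1/(2C_1)$ on the ball $\|\phi\|_\infty\le\eta$. For small $\delta$, Proposition \ref{linear} with $w=1$ and the contraction principle give existence, uniqueness and the first estimate in \eqref{uest}. We take $R_2$ large and $\ep_2$ small, so that $C\delta<\eta$.

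The solution also satisfies $P_\ep\phi-V\phi=E+Z_\lambda$, with $V=\int_0^1p(W+t\phi)_+^{p-1}dt$. Proposition \ref{linear} with $w=e^{-\kappa d_\xi}$ gives the second estimate in \eqref{uest}. (For $K=0$ we simply have $u_\xi=0$.)

By \eqref{eta} and Proposition \ref{linear}, the linearization of \eqref{proj} in $(u,\lambda)$ is invertible. The implicit function theorem and uniqueness show that $\xi\mapsto u_\xi\in W^{4,r}$ is $C^1$.

For small $\delta$, \eqref{dbeta} shows that $\xi_i$ is a nondegenerate zero of the vector field $\beta(u_\xi)$. By the implicit function theorem again, $\xi_i$ is locally a function of $u_\xi\in C^0(M)$. This proves local injectivity.

Finally, move $\xi_i$ with velocity $v$ and keep the other points fixed. Differentiating the constraints gives $\beta_{\xi_j}(\dot u)=0$ for $j\ne i$ and $\beta_{\xi_i}(\dot u)=-\nabla_v\beta(u_\xi)$. Hence
\[
\dot F=\int_MZ_\lambda\dot u=-\lambda_i\cdot\nabla_v\beta(u_\xi).
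\]
At a critical point all $\lambda_i$ therefore vanish, and $P_\ep u_\xi=(u_\xi)_+^p\ge0$. By Schauder estimates $u_\xi\in C^4$, and $u_\xi\not\equiv0$ by \eqref{uest}. The maximum principles of Section \ref{s2} give $u_\xi>0$, and smoothness follows.
\end{proof}

By uniqueness, $F$ is invariant under permutations of the points. For the empty configuration, $F=0$.

\section{The energy of an additional peak}\label{s5}

The error terms in the next estimate do not grow with the number of peaks. It plays the role of the key estimate in \cite[Section 5]{AWZ}.

\begin{proposition}\label{insert}
For every sufficiently large $R>R_2$ there are $c_0,C_0>0$ such that the following holds for small $\ep$. If $K\ge0$, the configuration $(\xi,x)\in M^{K+1}$ is $R$-separated and $D=d_\xi(x)$, then
\[
-C_0\big(e^{-\kappa D/2}+\ep^2\big)\le F(\xi,x)-F(\xi)-\m\le-c_0e^{-\kappa'D}+C_0\ep^2.
\]
\end{proposition}

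\begin{proof}
The constants in this proof are independent of $R$. We use two elementary inequalities, valid for $y\in\R$ and $z\ge0$ in a bounded set:
\begin{align}
\big|(y+z)_+^p-y_+^p-z^p\big|&\le C(|y|z)^{q/2},\label{el1}\\
\Big|\frac{(y+z)_+^{p+1}-y_+^{p+1}-z^{p+1}}{p+1}-y_+^pz-yz^p\Big|&\le C(|y|z)^{(q+1)/2}.\label{el2}
\end{align}
By the mean value theorem, the left side of \eqref{el1} is at most $C\min\{|y|,z\}\max\{|y|,z\}^{q-1}$, which gives \eqref{el1} because $q\le2$. The expression in \eqref{el2} equals
\[
p\int_0^y\!\!\int_0^z\big((y'+z')_+^{p-1}-(y')_+^{p-1}-(z')^{p-1}\big)\,dz'\,dy',
\]
and the integrand is bounded by $C\min\{|y|,z\}^{q-1}$. Note that $q/2=\frac12+2\sigma$ and $(q+1)/2=1+2\sigma$.

Let $(u,\lambda)$ and $(\hat u,\hat\lambda)$ be the solutions of \eqref{proj} for $\xi$ and for $(\xi,x)$, and set $\lambda_{K+1}=0$. Put
\[
v=u+U_x,\qquad\psi=\hat u-v,\qquad w=e^{-\sigma\kappa d_x},\qquad\tau=e^{-(\frac12+\sigma)\kappa D}+\ep^2.
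\]
By \eqref{Ux} and \eqref{uest},
\begin{equation}\label{overlap}
|u|U_x\le Ce^{-\kappa(d_\xi+d_x)},\qquad\text{and}\qquad d_\xi+d_x\ge D.
\end{equation}

\emph{Step 1: the correction $\psi$ is localized near $x$.} We have
\[
P_\ep\psi-V\psi=f+Z_{\hat\lambda-\lambda},\qquad f=v_+^p-u_+^p-P_\ep U_x,\qquad V=\int_0^1p(v+t\psi)_+^{p-1}dt.
\]
Both $v$ and $\hat u$ are within $\eta$ of $W_{(\xi,x)}$, so $V$ is admissible in Proposition \ref{linear} by \eqref{eta}. From \eqref{Ux}, \eqref{el1} and \eqref{overlap} we get $|f|\le C\tau w$.

For $i\le K$ we have $\beta_{\xi_i}(\psi)=-\beta_{\xi_i}(U_x)=O(e^{-\kappa d_x(\xi_i)})$. This is $O(\tau w(\xi_i))$, because $d_x(\xi_i)\ge D$ and $1-\sigma\ge\frac12+\sigma$. Also $\beta_x(\psi)=-\beta_x(u)-\beta_x(U_x)=O(\tau)$. Proposition \ref{linear} and the equation now give
\begin{equation}\label{psi}
|\psi|+|Z_{\hat\lambda-\lambda}|+|P_\ep\psi|\le C\tau w.
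\end{equation}

\emph{Step 2: expansion of the energy.} Expanding $J$ around $\hat u$ and using \eqref{psi} and \eqref{sum}, we get
\[
J(v)=J(\hat u)-\int_MZ_{\hat\lambda}\psi+O(\tau^2)=J(\hat u)-\int_MZ_\lambda\psi+O(\tau^2).
\]
Both $u$ and $\hat u$ are orthogonal to $Z_\lambda$, so $\int Z_\lambda\psi=-\int Z_\lambda U_x$. On the other hand, \eqref{proj} gives
\[
J(v)=J(u)+J(U_x)+\int_M(u_+^p+Z_\lambda)U_x-\frac1{p+1}\int_M\big(v_+^{p+1}-u_+^{p+1}-U_x^{p+1}\big).
\]
When we compare the two expressions, the terms $\int Z_\lambda U_x$ cancel. By \eqref{el2}, \eqref{overlap} and \eqref{sum},
\[
J(\hat u)=J(u)+J(U_x)-\int_MuU_x^p+O\big(e^{-(1+\sigma)\kappa D}+\ep^4\big).
\]
By \eqref{Ux} and the symmetry of $P_\ep$, we have $\int uU_x^p=\int U_xP_\ep u+O(\ep^2)$. Therefore
\begin{equation}\label{expansion}
F(\xi,x)-F(\xi)-\m=-I+O\big(e^{-(1+\sigma)\kappa D}+\ep^2\big),\qquad I=\int_M(u_+^p+Z_\lambda)U_x.
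\end{equation}
For $K=0$ this completes the proof, so assume $K\ge1$.

\emph{Step 3: the size of $I$.} Since $|u_+^p+Z_\lambda|\le Ce^{-\kappa d_\xi}$, we have $|I|\le Ce^{-\kappa D/2}$. This gives the lower bound in the proposition.

On each ball $B(\xi_i,1)$ we have $u\ge U(1)-C\delta$ and $|Z_\lambda|\le C\delta$. So, for large $R$ and small $\ep$, the function $u_+^p+Z_\lambda$ is at least $c>0$ on these balls. Outside them it is nonnegative, because $Z_\lambda=0$ there.

If $D+1\le r_0/\ep$, integrating over the ball closest to $x$ gives $I\ge cU(D+1)\ge2c_0e^{-\kappa'D}$, by \eqref{Udecay}. Otherwise $I\ge0$ and $e^{-\kappa'D}\le\ep^2$. In both cases
\[
I\ge2c_0e^{-\kappa'D}-C\ep^2.
\]
Since $\kappa'<(1+\sigma)\kappa$ and $D\ge R$, the exponential error in \eqref{expansion} is at most $c_0e^{-\kappa'D}$ once $R$ is large. The upper bound follows.
\end{proof}

\section{Solutions with $K$ peaks}\label{s6}

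Fix $R$ as in Proposition \ref{insert} and put $\omega=c_0e^{-\kappa'R}$. Decreasing $c_0$ if necessary, we assume $\omega\le\m$. Let $\Lambda_K$ be the compact set of $R$-separated configurations of $K$ points, and let $\Omega_K\subset\Lambda_K$ be the open set where all mutual distances exceed $R$. Define $\m_0=0$ and
\[
\m_K=\max_{\Lambda_K}F,\qquad\Sigma_K=\{\xi\in\Lambda_K:F(\xi)\ge\m_K-\omega/2\}.
\]

\begin{lemma}\label{interior}
There is $c>0$ such that, for small $\ep$ and $1\le K\le c\,\ep^{-n}$, the set $\Sigma_K$ is a nonempty compact subset of $\Omega_K$, and
\begin{equation}\label{steps}
\m-\omega/4\le\m_K-\m_{K-1}\le\m+C_0\ep^2.
\end{equation}
In particular, the intervals $[\m_K-\omega/2,\m_K]$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix $D_0>R$ with $C_0e^{-\kappa D_0/2}\le\omega/8$, and assume $C_0\ep^2\le\omega/8$. For a suitable $c$, no union of $c\,\ep^{-n}$ balls of radius $D_0$ covers $M_\ep$, by comparison of volumes. So to a maximizer in $\Lambda_{K-1}$ we can add a point at distance at least $D_0$ from it. Inductively $\Lambda_K\ne\emptyset$, and Proposition \ref{insert} gives the first inequality in \eqref{steps}. The second follows from the upper bound in that proposition, applied to a maximizer in $\Lambda_K$.

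If $\xi\in\Lambda_K\setminus\Omega_K$, two of its points are at distance exactly $R$. Regard one of them as the added point, so that $D=R$. Then
\[
F(\xi)\le\m_{K-1}+\m-\omega+\omega/8\le\m_K-5\omega/8,
\]
and $\xi\notin\Sigma_K$.
\end{proof}

\begin{theorem}\label{peaks}
Given $\eta'>0$ and $R'\geq2$, there are $c,\ep_0>0$ with the following property. For $\ep<\ep_0$ and every integer $1\le K\le c\,\ep^{-n}$, there are an $R'$-separated $\xi\in M^K$ and a positive solution $u_K$ of \eqref{eq} such that
\[
\Big\|u_K-\sum_{i=1}^KU_{\xi_i}\Big\|_\infty\le\eta'.
\]
The energies $J(u_K)$ are strictly increasing in $K$.
\end{theorem}

\begin{proof}
Take $R\ge R'$ large and $\ep_0$ small, so that $C\delta\le\eta'$ in \eqref{uest}. By Lemma \ref{interior}, a maximizer $\xi$ of $F$ on $\Lambda_K$ lies in $\Omega_K$, so it is a critical point. By Proposition \ref{nonlinear}, $u_K=u_\xi$ is a positive solution, and its energy is $\m_K$.
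\end{proof}

In the geometric case, a positive solution $u$ of \eqref{eq} gives a metric $u^{4/(N-4)}\g_\ep$ with
\[
Q=\frac2{N-4},\qquad\mathrm{Vol}=\mathrm{Vol}(X,h)\int_Mu^{p+1}=\frac N2\,\mathrm{Vol}(X,h)\,J(u).
\]
Homothetic metrics with the same nonzero constant $Q$-curvature are isometric. Hence solutions with different energies give non-homothetic metrics, and $\nu(\ep)\ge c\,\ep^{-n}$. This proves Theorem \ref{main}(i) and Theorem \ref{main2}, except for the counts when $n\ge2$.

\begin{remark}\label{optimal}
Integrating \eqref{eq} gives $\int u^p=\int(a+S_\ep)u$. By H\"older's inequality, every positive solution satisfies $\int u^p\le C\,\mathrm{Vol}(M_\ep)\le C\ep^{-n}$. If $\eta'<U(1)$, each peak contributes a fixed positive amount to this integral. So no solution has more than $C\ep^{-n}$ peaks.
\end{remark}

\section{The Lusternik-Schnirelmann category of $\Sigma_K$}\label{s7}

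In this section $n\ge2$. For a compact subset $A$ of a manifold $Y$, let $\Cat_Y(A)$ be the least number of open sets, each contractible in $Y$, that cover $A$. If a product of $l$ cohomology classes of $Y$ of positive degree is nonzero on $A$, then $\Cat_Y(A)\ge l+1$. We use the following form of the classical theorem; see \cite{Palais} and \cite[Chapter 9]{AM}.

\begin{lusternik}
Let $Y$ be a connected smooth manifold, and let $f\in C^1(Y)$ have compact superlevel set $\{f\ge t\}$. Suppose that $\{f>t\}$ contains a compact set of category at least $l$ in $Y$. Then the numbers
\[
\sup\big\{\min\nolimits_Bf:\ B\subset Y\text{ compact},\ \Cat_Y(B)\ge i\big\},\qquad1\le i\le l,
\]
are critical values of $f$ greater than $t$. If $d+1$ of them coincide, then the set of critical points at that level has category at least $d+1$, and hence covering dimension at least $d$.
\end{lusternik}

Put $D=4|\log\ep|/\kappa$, so that $e^{-\kappa D/2}=\ep^2$. Fix $c_*>0$ so small that $c_*(\ep D)^{-n}$ balls of radius $4D$ cannot cover $M_\ep$, and let
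\[
K_*=\lfloor c_*(\ep D)^{-n}\rfloor,\qquad j=\big\lfloor\tfrac14c_*(\ep D)^{-2}\big\rfloor.
\]
For small $\ep$ we have $4\le4j\le K_*$, and Lemma \ref{interior} applies to all $K\le K_*$. Note also that $j\ep^2\to0$ as $\ep\to0$.

For $2j\le K\le K_*$, let $\Gamma\cong(\mathbb Z_2)^j$ be the group generated by the transpositions of $\xi_{2l-1}$ and $\xi_{2l}$, for $1\le l\le j$. It acts freely on $\Omega_K$, and $F$ descends to the manifold $\Omega_K/\Gamma$.

\begin{proposition}\label{category}
For small $\ep$ and $2j\le K\le K_*$, there are a component $Y$ of $\Omega_K/\Gamma$ and a compact set $A\subset Y$ such that $F>\m_K-\omega/2$ on $A$ and $\Cat_Y(A)\ge(n-1)j+1$.
\end{proposition}

\begin{proof}
Let $\xi$ maximize $F$ on $\Lambda_{K-2j}$. Choose, one after another, points $y_1,\dots,y_j$ at distance at least $4D$ from each other and from $\xi$. For unit vectors $v_l\in T_{y_l}M_\ep$, define
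\[
\Theta(v_1,\dots,v_j)=\big(\exp_{y_1}(Dv_1),\exp_{y_1}(-Dv_1),\dots,\exp_{y_j}(Dv_j),\exp_{y_j}(-Dv_j),\xi\big).
\]
Each of the $2j$ new points is at distance at least $2D$ from every other point of this configuration. Applying Proposition \ref{insert} $2j$ times, and then \eqref{steps}, we get
\[
F\circ\Theta\ge\m_{K-2j}+2j(\m-2C_0\ep^2)\ge\m_K-6C_0j\ep^2>\m_K-\omega/2.
\]
In particular $\Theta$ takes values in $\Sigma_K\subset\Omega_K$.

Replacing $v_l$ by $-v_l$ corresponds to the $l$-th transposition. So $\Theta$ induces a map
\[
\bar\Theta:(\mathbb{RP}^{n-1})^j\to\Omega_K/\Gamma.
\]
Let $A$ be its image and $Y$ the component containing $A$. The $l$-th factor of $\Gamma$ determines a double cover of $Y$, with class $\alpha_l\in H^1(Y;\mathbb Z_2)$. Its pullback by $\bar\Theta$ is the cover $\mathbb S^{n-1}\to\mathbb{RP}^{n-1}$ in the $l$-th factor. Hence $\bar\Theta^*(\alpha_1^{n-1}\cdots\alpha_j^{n-1})\ne0$, which gives the bound on the category.
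\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main}(i) and \ref{main2}]
In the geometric case we may assume that $\nu(\ep)$ is finite. The product $M\times X$ is not a sphere. By the theorem of Lelong-Ferrand and Obata \cite{LF,Obata}, its conformal group is a compact Lie group, of dimension at most $d_0=(N+1)(N+2)/2$. The positive solutions of \eqref{eq} lie in finitely many orbits of the action of this group on conformal factors. Each orbit is a closed manifold of dimension at most $d_0$.

The critical points of $F$ in $\Sigma_K$ form a compact set. By Proposition \ref{nonlinear}, the map $\xi\mapsto u_\xi$ sends this set continuously and locally injectively into those orbits. So the set is a finite union of compact sets of covering dimension at most $d_0$, and has itself dimension at most $d_0$. The same is true of its image in $\Omega_K/\Gamma$.

For Equation \eqref{model} we may assume that there are finitely many positive solutions. The same statement then holds with $d_0=0$.

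Now apply the Lusternik-Schnirelmann theorem on $Y$, with $t=\m_K-\omega/2$. Its hypotheses hold by Lemma \ref{interior} and Proposition \ref{category}. It gives $j+1$ critical values, of which at most $d_0+1$ coincide. Thus $F$ has at least $(j+1)/(d_0+1)$ distinct critical values in $[\m_K-\omega/2,\m_K]$.

These intervals are disjoint for different $K$. So the positive solutions of \eqref{eq} have at least
\[
(K_*-2j+1)\,\frac{j+1}{d_0+1}\ge\frac{c}{(\ep|\log\ep|)^{n+2}}
\]
distinct energies. In the geometric case, distinct energies give non-homothetic metrics.
\end{proof}

\section{The case of negative $Q$-curvature}\label{s8}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Now $m=2$, $5\le N\le8$ and $a<0$. After multiplying $h$ by a constant we may assume $\Ric_h=h$.

We first construct one solution. Let $\alpha=|a|^{1/(p-1)}$. For $u=\alpha+\phi$, the equation $P_\ep u=-u^p$ on $M$ becomes
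\[
(P_\ep+p|a|)\phi=-\alpha S_\ep-\big((\alpha+\phi)^p-\alpha^p-p\alpha^{p-1}\phi\big).
\]
The limit operator $\Delta^2-b\Delta+(p-1)|a|$ on $\R^n$ has positive symbol, so it annihilates no nonzero bounded function. The compactness argument of Proposition \ref{linear}, with $K=0$ and $w=1$, then shows that $(P_\ep+p|a|)^{-1}$ is bounded on $C^0(M)$, uniformly for small $\ep$. The contraction principle gives a solution with $\|\phi\|_\infty\le C\ep^2$. Local elliptic estimates give $\|\phi\|_{C^2(M_\ep)}\le C\ep^2$, and $\phi$ is smooth.

The metric $\tilde\g=(u/\alpha)^{4/(N-4)}\g_\ep$ satisfies $P_{\tilde\g}1=a$, so it has constant $Q$-curvature. Its Ricci tensor is $(0\oplus h)+O(\ep^2)$. Write $P_{\tilde\g}=P'+a$, so that $P'1=0$. From here on, integrals are taken over $(M\times X,\tilde\g)$. By \eqref{P} and Bochner's formula, for every smooth $v$,
\[
\int vP'v=\int|\nabla^2v|^2+B(\nabla v,\nabla v),\qquad B=\frac{N^2-4N+8}{2(N-1)(N-2)}\scal_{\tilde\g}\tilde\g+\frac{N-6}{N-2}\Ric_{\tilde\g}.
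\]
Up to $O(\ep^2)$, the eigenvalues of $B$ are $\frac{N^2-4N+8}{(N-1)(N-2)}$ and $\frac{2N-7}{N-1}$. Both are positive, so $P'\ge0$ for small $\ep$.

Let $v>0$ be any solution of $P_{\tilde\g}v=\lambda v^p$ on $M\times X$. Integrating gives $a\int v=\lambda\int v^p$, so $\lambda<0$. After multiplying $v$ by a constant we may take $\lambda=a$. Then $P'(v-1)=|a|(v-v^p)$, and
\[
0\le\int(v-1)P'(v-1)=|a|\int(v-1)(v-v^p).
\]
The last integrand is negative wherever $v\ne1$. Hence $v\equiv1$, and every metric of constant $Q$-curvature conformal to $\g_\ep$ is a constant multiple of $\tilde\g$.
\end{proof}

\end{document}
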